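\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A sharp condition for splitting reactions to preserve nondegenerate behaviours in chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banaji proved that inserting intermediate complexes into the reactions of a mass action network preserves nondegenerate equilibria and periodic orbits, provided these complexes are linearly independent in the new species. We replace independence by a weaker rank condition, which lets any number of reactions share a few new species, and we prove that this condition is sharp. When it holds, the original vector field is reproduced, up to an arbitrarily $C^r$-small error, on an attracting manifold of the enlarged network. When it fails, there is a splitting with the same reaction vectors which loses equilibria however the new rate constants are chosen. Under a further linear condition, which can be arranged without altering the linear relations among the first steps or among the second steps of the split reactions, the loss occurs for every choice of all the rate constants. Examples illustrate both outcomes.
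\end{abstract}

\section{Introduction}

Multistationarity and oscillation are hard to confirm directly in a large chemical reaction network (CRN). Inheritance results offer an indirect route: we find the behaviour in a small network, and then enlarge this network using operations known to preserve it \cite{JS,FW,BP,B,BBH}. The reach of this method depends on the hypotheses attached to each operation, so it is natural to ask how far they can be relaxed.

The operation studied here is \emph{splitting}, in which $m$ reactions are each replaced by two steps passing through an intermediate complex that contains new species. Let $\beta$ be the matrix whose $i$th column lists the new species in the $i$th intermediate. Banaji and Pantea \cite[Theorem~6]{BP} showed that splitting preserves nondegenerate multistationarity if $\rank\beta=m$. Banaji \cite[Theorem~1]{B} extended this to any finite collection of nondegenerate equilibria and periodic orbits, and Banaji, Boros and Hofbauer \cite{BBH} extended it to transversely unfolded local bifurcations. Both extensions keep the hypothesis $\rank\beta=m$, which requires at least one new species for every reaction that is split.

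Shared intermediates have been treated when the equations are linear in the new species. Feliu and Wiuf \cite[Theorem~5.1]{FW} lift nondegenerate equilibria when each intermediate complex is a single molecule of a new species; see also \cite{DGPR}. For such intermediates, approximation of trajectories is studied in \cite{CW}, and singular perturbation reductions for the wider class of non-interacting species are given in \cite{FLWW}. These results do not cover new species which react with one another.

Some hypothesis is needed, since routing two reactions through one intermediate can destroy bistability (Section~\ref{secschlogl}). We identify the right one. In words:
\begin{quote}
Divide the split reactions into the finest groups such that the corresponding groups of columns of $\beta$ span independent subspaces. Splitting preserves nondegenerate behaviours provided that, in each group, the linear relations among these columns are all satisfied by the first steps, or are all satisfied by the second steps. No weaker assumption on these linear relations suffices.
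\end{quote}

Theorem~\ref{thmsuff} proves sufficiency, and contains Theorem~1 of \cite{B} as the case with no linear relations. Its proof uses the rescaling from \cite{B}, followed by Fenichel's theory. The added difficulty is that the two steps of a split reaction need no longer run at equal rates, even in the singular limit. Theorem~\ref{thmnec} is the converse, and supplies a counterexample for every way in which the condition can fail. Section~\ref{seccons} draws some consequences, Section~\ref{secex} gives examples, and the two theorems are proved in the appendices.

\section{Statement of the main results}

We use the terminology of \cite{B}. A complex on the species $\X=\X_1,\ldots,\X_n$ is a formal sum $a\cdot\X$ with $a\geq0$. A reaction $a\cdot\X\to b\cdot\X$ has \emph{reaction vector} $b-a$, and its mass action rate is a positive rate constant times $x^a:=\prod_jx_j^{a_j}$. Repeated reactions, and reactions with $a=b$, are allowed. All CRNs here have mass action kinetics.

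A CRN with rate constants $\kappa$ defines an equation $\dot x=F(x,\kappa)$ on the positive orthant $\R^n_+$, where $F$ is the sum of the reaction vectors weighted by their rates. The reaction vectors are the columns of the stoichiometric matrix $\Gamma$. The nonempty intersections of $\R^n_+$ with cosets of $\im\Gamma$ are the positive stoichiometric classes, or simply \emph{classes}.

Eigenvalues and Floquet multipliers are always taken relative to the class. An equilibrium is \emph{nondegenerate}, \emph{hyperbolic} or \emph{linearly stable} if its eigenvalues are, respectively, nonzero, off the imaginary axis, or in the open left half plane. For a periodic orbit we require instead that the nontrivial multipliers be different from $1$, off the unit circle, or inside it.

We say that $\cR'$ \emph{inherits from} $\cR$ if the following holds. Given any rate constants for $\cR$, and any finite collection of nondegenerate equilibria and periodic orbits on one of its classes, there are rate constants for which $\cR'$ has, on one class, a corresponding collection of distinct nondegenerate equilibria and periodic orbits. Each of these must be hyperbolic, or linearly stable, whenever its counterpart in $\cR$ is.

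A \emph{splitting} $\cR'$ of $\cR$ is obtained by replacing reactions $a_i\cdot\X\to b_i\cdot\X$ of $\cR$ with chains
\begin{equation}\label{eqchain}
a_i\cdot\X\ \xrightarrow{\ \kappa_i\ }\ c_i\cdot\X+\beta_i\cdot\Y\ \xrightarrow{\ \ell_i\ }\ b_i\cdot\X\qquad(i=1,\ldots,m),
\end{equation}
where $\Y$ is a list of new species, $c_i\geq0$, and $0\neq\beta_i\geq0$. Inheritance holds \emph{without retuning} if the first steps and the unsplit reactions can always keep the rate constants they had in $\cR$.

Let $P$, $Q$ and $\beta$ be the matrices with columns
\[
P_i=c_i-a_i,\qquad Q_i=b_i-c_i,\qquad \beta_i .
\]
The two steps in \eqref{eqchain} have reaction vectors $(P_i,\beta_i)$ and $(Q_i,-\beta_i)$. We call $(P,Q,\beta)$ the \emph{type} of the splitting, disregarding rows which vanish in both $P$ and $Q$. Thus the type records the net effect of each step, and ignores catalysts and the rest of the network.

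A subscript $I\subseteq\{1,\ldots,m\}$ selects the columns of a matrix, or entries of a vector, indexed by $I$. A splitting, or its type, is \emph{admissible} if $\{1,\ldots,m\}$ is the disjoint union of sets $I$ and $J$, possibly empty, with
\begin{equation}\label{eqadm}
\rank\begin{pmatrix}P_I\\ \beta_I\end{pmatrix}+\rank\begin{pmatrix}Q_J\\ \beta_J\end{pmatrix}=\rank\beta .
\end{equation}
If $\rank\beta=m$, then every partition satisfies \eqref{eqadm}.

\begin{thm}\label{thmsuff}
Let $\cR'$ be an admissible splitting of $\cR$, and let $S$ be a coset of $\im\Gamma$ meeting $\R^n_+$. There exist a class $S'$ of $\cR'$, an affine map $z\colon S'\to S$, and exponents $\nu_i>0$ with the following properties. Give $\cR'$ the rate constants $\kappa$ of $\cR$, together with $\ell_i=\kappa_i\varepsilon^{-\nu_i}$.
\begin{enumerate}
\item[(a)] Let $r\geq1$ be an integer, let $Z\subseteq S\cap\R^n_+$ be compact, and let $C$ be a compact set of positive rate constants. There is a neighbourhood $U$ of $Z$ in $S$ such that, for all small $\varepsilon>0$ and all $\kappa\in C$, the class $S'$ contains a locally invariant, exponentially attracting $C^r$ manifold which $z$ maps diffeomorphically onto $U$. On this manifold
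\[
\dot z=F(z,\kappa)+O(\varepsilon).
\]
The estimate is uniform, and holds also for derivatives in $(z,\kappa)$ up to order $r$.
\item[(b)] Any finite collection of positive nondegenerate equilibria and periodic orbits of $\cR$ on $S$ continues to such a collection on $S'$ for all small $\varepsilon>0$, with hyperbolicity and linear stability preserved. In particular, $\cR'$ inherits from $\cR$ without retuning.
\end{enumerate}
\end{thm}

Here ``exponentially attracting'' means that nearby orbits approach the manifold at an exponential rate for as long as $z$ remains in $U$.

To state the converse we locate the failure of \eqref{eqadm}. Put $K=\ker\beta$, and let $K_I$ consist of the vectors in $K$ supported on $I$; we identify $K_I$ with $\ker\beta_I$. Call $I$ a \emph{separator} if $K=K_I\oplus K_{I^c}$ or, equivalently, if the coordinate projection onto $I$ maps $K$ into itself. Complements and intersections of separators are separators. Hence the minimal nonempty separators, which we call \emph{blocks}, partition $\{1,\ldots,m\}$, and $K$ is the direct sum of the spaces $K_I$ over the blocks. (The blocks are the connected components of the column matroid of $\beta$ \cite{Ox}.) A block $I$ is \emph{obstructing} if $PK_I\neq\{0\}$ and $QK_I\neq\{0\}$.

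\begin{lemma}\label{lemblocks}
A partition satisfies \eqref{eqadm} if and only if
\begin{equation}\label{eqker}
K=K_I\oplus K_J,\qquad PK_I=\{0\},\qquad QK_J=\{0\}.
\end{equation}
Consequently, a type is admissible if and only if it has no obstructing block.
\end{lemma}

\begin{proof}
The first term in \eqref{eqadm} is at least $\rank\beta_I$, with equality exactly when $PK_I=\{0\}$. The second term behaves likewise. Also $\rank\beta_I+\rank\beta_J\geq\rank\beta$, with equality exactly when $K=K_I\oplus K_J$. The final claim follows because the separators are the unions of blocks.
\end{proof}

\begin{thm}\label{thmnec}
Let $(P,Q,\beta)$ be any type which is not admissible. There exist an integer $M$, a CRN $\cR$, and a splitting $\cR'$ of $\cR$ of this type with the following properties. With all rate constants equal to $1$, $\cR$ has $M$ linearly stable equilibria on one class. However:
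\begin{enumerate}
\item[(a)] If these rate constants are retained, then for every choice of $\ell_1,\ldots,\ell_m$, each class of $\cR'$ contains fewer than $M$ equilibria.
\item[(b)] If some obstructing block $I$ satisfies
\begin{equation}\label{eqnonres}
P_i+Q_i\notin QK_I\quad\text{for all }i\in I,
\end{equation}
then for every choice of all the rate constants of $\cR'$, each class of $\cR'$ contains fewer than $M$ equilibria.
\end{enumerate}
If $P$, $Q$ and $\beta$ are integer matrices, all complexes can be taken to have integer coefficients.
\end{thm}

Theorem~\ref{thmsuff} is proved in Appendix~\ref{appsuff}, and Theorem~\ref{thmnec} in Appendix~\ref{appnec}. Remark~\ref{remres} shows that \eqref{eqnonres} cannot simply be omitted from part (b).

\begin{remark}[Other robust behaviours]
By Theorem~\ref{thmsuff}(a), any behaviour of the family $F$ on a compact positive set which survives $C^r$-small perturbations occurs in $\cR'$, within an attracting manifold. This applies to compact hyperbolic sets \cite{KH}, to compact normally hyperbolic invariant manifolds \cite{F71}, and to local bifurcations unfolded transversely by the rate constants. For $\rank\beta=m$, the claim about local bifurcations is proved in \cite{BBH}, and extensions to more global behaviours are anticipated in \cite{B,BBH}.
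\end{remark}

\section{Consequences for the inheritance of nondegenerate behaviours}\label{seccons}

The two theorems show that admissibility is optimal in two senses. The second of these concerns exactly the conclusion of \cite[Theorem~1]{B}, in which all rate constants are free.

\begin{cor}[Admissibility is necessary and sufficient]\label{corsharp}
For any type $(P,Q,\beta)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The type is admissible.
\item[(ii)] Every splitting of this type, of any CRN, inherits from that CRN without retuning.
\item[(iii)] Every splitting with the same matrix $\beta$, the same linear relations among the reaction vectors of its first steps, and the same linear relations among those of its second steps, inherits from the CRN which was split.
\end{enumerate}
\end{cor}

\begin{proof}
The two spaces of relations in (iii) are $K\cap\ker P$ and $K\cap\ker Q$. By Lemma~\ref{lemblocks}, these spaces and $\beta$ determine admissibility. So (i) implies (ii) and (iii) by Theorem~\ref{thmsuff}. Theorem~\ref{thmnec}(a) shows that (ii) implies (i). Finally, suppose (i) fails, and put
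\[
\tilde P=\begin{pmatrix}P\\ \beta\\0\end{pmatrix},\qquad \tilde Q=\begin{pmatrix}0\\0\\Q\end{pmatrix}.
\]
The type $(\tilde P,\tilde Q,\beta)$ has the same two spaces of relations, so it is not admissible. As $\beta_i\neq0$, no vector $\tilde P_i+\tilde Q_i$ lies in $\im\tilde Q$. Theorem~\ref{thmnec}(b) now shows that (iii) fails.
\end{proof}

Theorem~2 of \cite{B} lists six enlargements, E1--E6, any sequence of which gives inheritance. Five of them add species or reactions, and E6 is splitting with $\rank\beta=m$. Since inheritance is transitive, that theorem remains true when E6 is replaced by admissible splitting.

\subsection{Activated reactants and nascent products}

A molecule may have to be activated before it reacts, or may be produced in an immature form. It is natural for the same form to appear in several reactions, and this is always permitted.

\begin{cor}[Adding a second form of each species]\label{corforms}
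Let $\Y_j$ be a new form of $\X_j$ for $j=1,\ldots,n$. Split any $m$ reactions of $\cR$ in one of the following ways, using the same way for all $i$:
\begin{align*}
&a_i\cdot\X\to(a_i-\beta_i)\cdot\X+\beta_i\cdot\Y\to b_i\cdot\X, && 0\leq\beta_i\leq a_i,\quad\beta_i\neq0;\\
&a_i\cdot\X\to(b_i-\beta_i)\cdot\X+\beta_i\cdot\Y\to b_i\cdot\X, && 0\leq\beta_i\leq b_i,\quad\beta_i\neq0.
\end{align*}
Then the resulting CRN inherits from $\cR$ without retuning.
\end{cor}

\begin{proof}
In the first case $P=-\beta$, and \eqref{eqadm} holds with $J=\emptyset$. In the second case $Q=\beta$, and it holds with $I=\emptyset$.
\end{proof}

\section{Examples}\label{secex}

\subsection{One new species shared by two reactions}\label{secschlogl}

Schl\"ogl's network \cite{Sch} is
\[
\X\xrightarrow{\kappa_1}0,\qquad2\X\xrightarrow{\kappa_2}3\X,\qquad0\xrightarrow{\kappa_3}\X,\qquad3\X\xrightarrow{\kappa_4}2\X .
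\]
At $\kappa=(11,6,6,1)$ it gives the bistable equation $\dot x=-(x-1)(x-2)(x-3)$. Replace the first two reactions by
\[
\X\to\Y\to0,\qquad 2\X\to c\X+\Y\to3\X .
\]
Here $\beta=(1,1)$, $P=(-1,c-2)$ and $Q=(0,3-c)$. The hypothesis $\rank\beta=2$ fails for every $c$. The splitting is admissible for $c=1$ and $c=3$, and so in these cases bistability survives.

For $c=0$ it is lost. Eliminating $y$ from the equilibrium equations, and writing $\tau=3\ell_2/(\ell_1+\ell_2)$, gives
\[
\kappa_3+(\tau-1)\kappa_1x+(\tau-2)\kappa_2x^2-\kappa_4x^3=0 .
\]
The coefficients change sign exactly once. By Descartes' rule there is exactly one positive equilibrium, whatever the rate constants.

\subsection{Coexisting periodic orbits with interacting new species}

Banaji and Boros \cite{BB} showed that
\begin{equation}\tag{$\cR_1$}
0\to\X_1,\qquad\X_1+\X_2\to2\X_2,\qquad\X_2\to2\X_3,\qquad\X_1+\X_3\to0
\end{equation}
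admits a linearly stable equilibrium together with two nondegenerate periodic orbits, one linearly stable and one unstable (see also \cite[Section~4.2]{B}). By Corollary~\ref{corforms}, all three are inherited by the bimolecular network
\begin{equation}\tag{$\cR_2$}
\begin{gathered}
0\to\X_1,\qquad\X_1+\X_2\to\Y_1+\Y_2\to2\X_2,\\
\X_2\to\Y_2\to2\X_3,\qquad\X_1+\X_3\to\Y_1+\X_3\to0 .
\end{gathered}
\end{equation}

No sequence of the enlargements E1--E6 introducing $\Y_1$ and $\Y_2$ turns $\cR_1$ into $\cR_2$. Indeed, after any of E1--E5, every existing reaction can still be recovered by erasing the new species. Erasing $\Y_1$ and $\Y_2$ from $\cR_2$ recovers only one reaction of $\cR_1$, and removing the other three by E6 would need three new species. The results of \cite{FW,FLWW} do not eliminate $\Y_1$ and $\Y_2$ either, because these species react with each other.

\section{Conclusions and extensions}

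Condition \eqref{eqadm} describes exactly which types of splitting preserve nondegenerate behaviours in every network without retuning. It is also the weakest condition on $\beta$, and on the linear relations within each of the two sets of steps, which guarantees inheritance when retuning is allowed.

Three questions are left open. First, when retuning is allowed, we have not classified the individual inadmissible types for which every obstructing block violates \eqref{eqnonres}. Second, Theorem~\ref{thmnec} detects failure through equilibria, and we do not know whether a weaker condition suffices for periodic orbits alone. Third, our counterexamples have high molecularity, so more may be true for bimolecular networks.

\appendix

\section{Proof of Theorem~\ref{thmsuff}}\label{appsuff}

We write $\circ$ for the entrywise product, $\one$ for a vector of ones, and $e_j$ for the $j$th standard basis vector. Logarithms and exponentials of vectors are entrywise. The first lemma is a form of Birch's theorem \cite{Bi}, familiar in CRN theory from \cite{HJ}.

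\begin{lemma}\label{lembirch}
For $v,u\in\R^m_+$ there is a unique $w=\mathcal W(v,u)\in\R^m_+$ such that
\[
w-v\in K,\qquad \log w-\log u\in K^\perp .
\]
The map $\mathcal W$ is smooth.
\end{lemma}

\begin{proof}
Let the rows of $\hat\beta$ be a basis of $K^\perp$. We need $w=u\circ\exp(\hat\beta^\tr\theta)$ with $\hat\beta(w-v)=0$. This says that $\theta$ is a critical point of $\sum_i(u_i\exp(t_i)-v_it_i)$, where $t=\hat\beta^\tr\theta$. This function tends to infinity with $|\theta|$, and its Hessian $\hat\beta\diag(w)\hat\beta^\tr$ is positive definite. So it has exactly one critical point, which depends smoothly on $(v,u)$ by the implicit function theorem.
\end{proof}

The second lemma collects the singular perturbation theory that we need.

\begin{lemma}\label{lemfen}
Consider a system on $S\times\R^\rho$ of the form
\[
\dot z=f_1(z,\eta,\kappa,\varepsilon),\qquad\varepsilon\dot\eta=f_2(z,\eta,\kappa,\varepsilon).
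\]
Let $h(z,\kappa)$ be smooth for positive $z\in S$ and positive $\kappa$. Suppose that $f_1,f_2$ are smooth near the points $(z,h(z,\kappa),\kappa,0)$, and that at these points
\[
f_1=F(z,\kappa),\qquad f_2=0,\qquad \partial f_2/\partial\eta=-AD,
\]
where $A(z,\kappa)$ is symmetric positive definite, $D(z,\kappa)$ is positive diagonal, and both are smooth. Then conclusions (a) and (b) of Theorem~\ref{thmsuff} hold for this system, with $S\times\R^\rho$ in place of $S'$. The manifold is $O(\varepsilon)$-close to the graph of $h$, and contains the continued limit sets.
\end{lemma}

\begin{proof}
The matrix $-AD$ is similar to $-D^{1/2}AD^{1/2}$, so its eigenvalues are negative. Choose a neighbourhood $U$ of $Z$ with compact positive closure. Treat $\kappa$ as a slow variable, and enclose $\overline U\times C$ in the interior of a positive, compact, convex domain with smooth boundary. Over such a domain, Fenichel's theorem (\cite[Theorem~9.1]{F79}, \cite[Theorem~2]{J}) states that a normally hyperbolic critical manifold $\eta=h$ continues to locally invariant graphs $\eta=h_\varepsilon(z,\kappa)$. Here $h_0=h$, and $h_\varepsilon$ is $C^{r+1}$ in $(z,\kappa,\varepsilon)$ for small $\varepsilon\geq0$. On the graph, $\dot z=f_1(z,h_\varepsilon,\kappa,\varepsilon)$, which is $F+O(\varepsilon)$ in $C^r$.

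Put $\zeta=\eta-h_\varepsilon(z,\kappa)$. As $\zeta=0$ is locally invariant,
\[
\varepsilon\dot\zeta=\bigl(-AD+O(\varepsilon+|\zeta|)\bigr)\zeta .
\]
Since $\dot z$ is bounded, the function $V=\zeta^\tr D\zeta$ satisfies
\[
\varepsilon\dot V=-2\zeta^\tr DAD\zeta+O\bigl((\varepsilon+|\zeta|)|\zeta|^2\bigr)\leq-cV
\]
for some $c>0$ and all small $\varepsilon$ and $|\zeta|$. This proves (a).

For (b), let $Z$ be the union of the given limit sets. Apply the implicit function theorem to the vector field on the graph, or to a Poincar\'e map. Each limit set continues to a nearby one, and its eigenvalues or multipliers within the graph converge to the original ones as $\varepsilon\to0$. The continued limit sets are distinct for small $\varepsilon$. Along each of them the variational equation is block triangular in $(z,\zeta)$, with normal part $\varepsilon\dot\zeta=(-AD+O(\varepsilon))\zeta$. The estimate on $V$ applies to this linear equation too. So the additional eigenvalues have negative real parts, and the additional multipliers lie inside the unit circle.
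\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsuff}]
Fix $I$ and $J$ satisfying \eqref{eqker}. Let $v_i=\kappa_ix^{a_i}$ and $w_i=\ell_ix^{c_i}y^{\beta_i}$ be the rates of the two steps in \eqref{eqchain}. Then $\cR'$ is governed by
\begin{equation}\label{eqsplit}
\dot x=F(x,\kappa)+Q(w-v),\qquad\dot y=\beta(v-w).
\end{equation}

\emph{Step 1: coordinates on a class.} The columns of $P+Q$ are reaction vectors of $\cR$. Hence \eqref{eqker} gives
\begin{equation}\label{eqQK}
QK=QK_I=(P+Q)K_I\subseteq\im\Gamma .
\end{equation}
Let $\rho=\rank\beta$. Order the new species so that the first $\rho$ rows of $\beta$ form a matrix $\hat\beta$ of rank $\rho$. The remaining rows, if any, form a matrix $\Delta\hat\beta$. Write $y=(\hat y,\bar y)$ accordingly. Let $B$ be a right inverse of $\hat\beta$, so that $\mathrm{Id}-B\hat\beta$ is a projection onto $K$.

The reaction vectors of $\cR'$ span the set of vectors $(\xi-Qt,\beta t)$ with $\xi\in\im\Gamma$ and $t\in\R^m$. Decomposing $t$ in $K\oplus\im B$ and using \eqref{eqQK}, we find that this set is
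\[
\{(\xi-QB\hat y,\ \hat y,\ \Delta\hat y):\xi\in\im\Gamma,\ \hat y\in\R^\rho\}.
\]
Define $z=x+QB\hat y$. The conditions $z\in S$ and $\bar y=\one+\Delta\hat y$ therefore define a coset of the stoichiometric subspace of $\cR'$, with affine coordinates $(z,\hat y)\in S\times\R^\rho$. Let $S'$ be its positive part.

\emph{Step 2: rescaling.} Let $\nu_i$ be the sum of the entries of $\hat\beta_i$, which is positive because $\beta_i\neq0$. Put $\ell_i=\kappa_i\varepsilon^{-\nu_i}$ and, following \cite{B}, $\hat y=\varepsilon\eta$. On $S'$, \eqref{eqsplit} becomes
\begin{equation}\label{eqsf}
\dot z=F(x,\kappa)+Q(\mathrm{Id}-B\hat\beta)(w-v),\qquad\varepsilon\dot\eta=\hat\beta(v-w),
\end{equation}
where
\[
x=z-\varepsilon QB\eta,\qquad w_i=v_i\,x^{P_i}\,\eta^{\hat\beta_i}\,(\one+\varepsilon\Delta\eta)^{\Delta\hat\beta_i}.
\]
The right hand sides are smooth near any point with $\varepsilon=0$ and $z,\eta,\kappa$ positive.

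\emph{Step 3: the critical manifold.} At $\varepsilon=0$ we have $x=z$ and
\begin{equation}\label{eqlog}
\log w-\log v=P^\tr\log z+\hat\beta^\tr\log\eta .
\end{equation}
By Lemma~\ref{lembirch} and the injectivity of $\hat\beta^\tr$, the equation $\hat\beta(v-w)=0$ has a unique positive solution $\eta=h(z,\kappa)$, and $h$ is smooth. There the derivative of $\hat\beta(v-w)$ with respect to $\eta$ is $-AD$, with $A=\hat\beta\diag(w)\hat\beta^\tr$ and $D=\diag(h)^{-1}$.

\emph{Step 4: the reduced vector field.} On the critical manifold, $w-v\in K$. Write $w-v=q'+q''$ with $q'\in K_I$ and $q''\in K_J$. Both $P$ and $\hat\beta$ annihilate $q'$, so taking the inner product of \eqref{eqlog} with $q'$ gives
\[
\sum_{i\in I}(w_i-v_i)(\log w_i-\log v_i)=0 .
\]
Every term is nonnegative, and so $q'=0$. Thus $w-v\in K_J$, and
\[
Q(\mathrm{Id}-B\hat\beta)(w-v)=Q(w-v)=0 .
\]
The reduced vector field of \eqref{eqsf} is therefore exactly $F(z,\kappa)$.

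Lemma~\ref{lemfen} now applies. On the resulting manifolds, $z$ and $\eta$ stay in fixed compact positive sets. Hence $x=z-\varepsilon QB\eta$, $\hat y=\varepsilon\eta$ and $\bar y=\one+\varepsilon\Delta\eta$ are positive for small $\varepsilon>0$, and the manifolds lie in $S'$.
\end{proof}

\subsection{Illustrating the proof}

In Schl\"ogl's network, split only the last two reactions, as $0\to\Y\to\X$ and $3\X\to2\Y\to2\X$. Then $Q=\beta=(1,2)$ and $z=x+y$, and \eqref{eqsf} reads
\[
\dot z=F(x,\kappa),\qquad\varepsilon\dot\eta=\kappa_3(1-\eta)+2\kappa_4(x^3-\eta^2),\qquad x=z-\varepsilon\eta .
\]
The critical manifold is given by the positive root of a quadratic. Unless $z=1$, neither chain has its two steps in balance there, in contrast with the case $\rank\beta=m$. The two imbalances nevertheless cancel in the equation for $z$.

\begin{remark}[Retuning can rescue an inadmissible type]\label{remres}
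Take $\beta=(1,1)$, $P=(-e_2\,|\,0)$ and $Q=(e_1\,|\,2e_1)$, as in the chains $\X_2\to\Y\to\X_1$ and $0\to\Y\to2\X_1$. This type is inadmissible, and \eqref{eqnonres} fails for $i=2$. In any splitting of this type, double $\kappa_2$, and put $\ell=(\varepsilon^{-1},1)$, $y=\varepsilon\eta$ and $z=x+ye_1$. In terms of the original rates,
\[
\dot z=F(x,\kappa)+\varepsilon x^{c_2}\eta\,e_1,\qquad\varepsilon\dot\eta=v_1+2v_2-(x^{c_1}+\varepsilon x^{c_2})\eta .
\]
Since $e_1\in\im\Gamma$, the condition $z\in S$ defines a class, and Lemma~\ref{lemfen} gives inheritance. So Theorem~\ref{thmnec}(b) is false without some hypothesis such as \eqref{eqnonres}.
\end{remark}

\section{Proof of Theorem~\ref{thmnec}}\label{appnec}

We construct networks $\cR_N$ containing many bistable switches. The switches set the rates of the split reactions to values on a fine grid. At each grid point, an equilibrium can exist only if the split reactions reproduce a reference output to within $1/N$. We then show that an obstructing block cannot pass all these tests when $N$ is large.

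\subsection{Two lemmas}

Since rate constants may be retuned, we need a switch whose two states stay apart for all parameter values.

\begin{lemma}\label{lemswitch}
Let $\alpha_1,\alpha_2,\alpha_3>0$ and $\pi(\xi)=\alpha_3\xi^3-6\alpha_2\xi^2+11\alpha_1\xi-6$. The conditions
\[
\pi(\xi)=0,\qquad\xi\pi'(\xi)>1,\qquad\alpha_3\xi^3<30
\]
have at most two positive solutions. If there are two, $\xi_-<\xi_+$, then $6/5<\xi_+/\xi_-<5$. If all $\alpha_k=1$, the solutions are $1$ and $3$, and $\pi'=2$ at both.
\end{lemma}

\begin{proof}
Between two roots at which $\pi'>0$ lies another root. So there are at most two solutions, and if there are two, then $\pi$ has roots $\xi_-<\xi_0<\xi_+$ with $\alpha_3\xi_-\xi_0\xi_+=6$. In that case
\[
1<\xi_-\pi'(\xi_-)=6\Bigl(1-\frac{\xi_-}{\xi_0}\Bigr)\Bigl(1-\frac{\xi_-}{\xi_+}\Bigr)<6\Bigl(1-\frac{\xi_-}{\xi_+}\Bigr),\qquad
30>\alpha_3\xi_+^3=\frac{6\xi_+^2}{\xi_-\xi_0}>\frac{6\xi_+}{\xi_-}.
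\]
These give the two bounds. If all $\alpha_k=1$, then $\pi=(\xi-1)(\xi-2)(\xi-3)$, and the last claim follows by substitution.
\end{proof}

The next lemma says that a block on which $Q$ is nontrivial can give nearly the right output only if its chains are nearly in balance. No bound is assumed on the vectors $\sigma^N$, so arbitrarily extreme rate constants are covered.

\begin{lemma}\label{lemrigid}
Suppose that $\beta$ is nonnegative, has no zero column and has a single block, and that $QK\neq\{0\}$. Let $\lambda^N\in\R^m_+$ tend to $\one$, let $\sigma^N\in\R^m$, and define
\[
w^N(g)=\mathcal W\bigl(\lambda^N\circ g,\ \exp(\sigma^N)\circ g\bigr)\qquad(g\in\R^m_+).
\]
Let $G^N\subseteq\R^m_+$ be sets with $\dist(g,G^N)\to0$ for all $g$ in a nonempty open set $O\subseteq\R^m_+$. If the diameter of $\{Q(w^N(g)-g):g\in G^N\}$ tends to $0$, then $\dist(\sigma^N,K^\perp)\to0$.
\end{lemma}

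\begin{proof}
The hypotheses pass to subsequences, so it suffices to obtain the conclusion along a subsequence. Deleting redundant rows, we may assume that $\beta$ has full row rank $\rho$; its columns remain nonzero.

\emph{Step 1: compactness.} Only finitely many proper subspaces of $\R^\rho$ are spanned by columns of $\beta$. Choose a closed ball $\mathcal B'\subseteq O$ such that $\beta\mathcal B'$ meets none of them, and let $\mathcal B$ be a smaller concentric closed ball. The set
\[
\Omega=\{w\geq0:\beta w\in\beta\mathcal B'\}
\]
is compact, because the columns of $\beta$ are nonnegative and nonzero. For large $N$ we have $w^N(\mathcal B)\subseteq\Omega$.

If $w\in\Omega$, then the columns $\beta_i$ with $w_i>0$ span $\R^\rho$. Writing $W=\diag(w)$, we may therefore define a continuous function on $\Omega$ by
\[
H(w)=\mathrm{Id}-W\beta^\tr(\beta W\beta^\tr)^{-1}\beta .
\]
The matrix $H(w)$ is a projection onto $K$, and $H(w)W$ is symmetric.

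\emph{Step 2: a limiting differential equation.} We have $\beta w^N=\beta(\lambda^N\circ g)$ and $\log w^N=\log g+\sigma^N+\beta^\tr\theta$ for a smooth function $\theta(g)$. Differentiating with respect to $g_j$ gives
\[
\beta\,\partial_jw^N=\lambda^N_j\beta e_j,\qquad \partial_jw^N=\frac{w^N_j}{g_j}e_j+\diag(w^N)\beta^\tr\partial_j\theta .
\]
Eliminating $\partial_j\theta$, we obtain
\begin{equation}\label{eqderiv}
\partial_jw^N=\lambda^N_je_j+\Bigl(\frac{w^N_j}{g_j}-\lambda^N_j\Bigr)H(w^N)e_j .
\end{equation}
These derivatives are uniformly bounded on $\mathcal B$. By the Arzel\`a--Ascoli theorem, a subsequence of $w^N$ converges uniformly to a map $w\colon\mathcal B\to\Omega$. By \eqref{eqderiv}, the derivatives then converge uniformly too. So $q(g):=w(g)-g$ is $C^1$ in the interior of $\mathcal B$, and
\begin{equation}\label{eqlimit}
\partial_jq=\frac{q_j}{g_j}H(w)e_j .
\end{equation}
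The hypotheses on $G^N$, with uniform convergence, show that $Qq$ is constant there.

\emph{Step 3: $q$ vanishes.} Suppose not. Choose an interior point of $\mathcal B$ at which the support $J$ of $q$ has the greatest number of elements. Then $J\neq\emptyset$, and $q$ has support exactly $J$ nearby. Write $H=H(w)$ at this point. Since $Qq$ is constant, and $q_i$ vanishes nearby for $i\notin J$, \eqref{eqlimit} gives
\[
QHe_j=0\quad(j\in J),\qquad H_{ij}=0\quad(i\notin J,\ j\in J).
\]
For $i\notin J$ and $j\in J$, symmetry of $HW$ gives $H_{ji}w_i=H_{ij}w_j=0$. As $w_i=g_i>0$, we also have $H_{ji}=0$.

Thus $H$ commutes with the coordinate projection onto $J$. Since $\im H=K$, the set $J$ is a separator, and so $J=\{1,\ldots,m\}$. But then $QH=0$, contradicting $QK\neq\{0\}$.

Hence $w^N(g)\to g$ at the centre $g$ of $\mathcal B$, and $\dist(\sigma^N,K^\perp)\leq|\log w^N(g)-\log g|\to0$.
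\end{proof}

\subsection{The networks}

Let $P$ and $Q$ have $n$ rows, and fix an integer $N\geq1$. The network $\cR_N$ has species with concentrations
\[
x_j,\ u_j\quad(1\leq j\leq n),\qquad s_{ih}\quad(1\leq i\leq m,\ 1\leq h\leq N),\qquad d,\qquad t_L\quad(L\in\mathcal L),
\]
where the index set $\mathcal L$ is given below. The $n+mN$ monomials $x_j$ and $s_{ih}^N$ are called \emph{switches}. There is one reaction for each of the following rates, where $\propto$ means that the rate is its own rate constant times the monomial shown:
\begin{gather*}
\varphi_0\propto1,\qquad\varphi_{\xi,k}\propto\xi^k\quad(\xi\text{ a switch},\ k=1,2,3),\\
v_i\propto s_{i1}\cdots s_{iN},\qquad g_i\propto s_{i1}\cdots s_{iN},\qquad\psi_j\propto u_j,\qquad\delta\propto d,\qquad\tau_L\propto t_L .
\end{gather*}
The set $\mathcal L$ consists of the following linear forms in these rates, for all $\xi$, $i$ and $j$:
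\begin{equation}\label{eqforms}
3\varphi_{\xi,3}-12\varphi_{\xi,2}+11\varphi_{\xi,1}-\varphi_0,\quad30\varphi_0-\varphi_{\xi,3},\quad2g_i-\varphi_0,\quad4\varphi_0-g_i,\quad2\delta-\psi_j .
\end{equation}
Put $\pi_\xi=\varphi_{\xi,3}-6\varphi_{\xi,2}+11\varphi_{\xi,1}-6\varphi_0$, and consider the system
\begin{equation}\label{eqhost}
\begin{gathered}
\dot x_j=\bigl[(P+Q)(v-g)\bigr]_j+\delta-\psi_j-\pi_{x_j},\qquad\dot u_j=\pi_{x_j},\\
\dot s_{ih}=-\pi_{s_{ih}^N},\qquad\dot d=\varphi_0-N\delta,\qquad\dot t_L=L-\tau_L .
\end{gathered}
\end{equation}
The last equations force every form in \eqref{eqforms} to be positive at a positive equilibrium.

For each rate, read off a reactant complex from its monomial, and a reaction vector from its coefficients in \eqref{eqhost}. To make the product complexes nonnegative we use a standard device: add one fixed complex, containing sufficiently many copies of every species, to both sides of every reaction. This defines $\cR_N$.

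The reaction with rate $v_i$ has reaction vector $P_i+Q_i$, padded with zeros. We take the added complex large enough that $c_i=a_i+P_i$ is also nonnegative. Splitting these $m$ reactions as in \eqref{eqchain} then gives a splitting $\cR'_N$ of type $(P,Q,\beta)$. Integer data give integer complexes.

The added complex multiplies the vector fields of both networks by one positive monomial. This affects neither positive equilibria nor their linear stability, and we divide it out. Then $\cR_N$ is governed by \eqref{eqhost}. For $\cR'_N$, we replace $(P+Q)(v-g)$ by
\[
E:=Pv+Qw-(P+Q)g
\]
and append the equation $\dot y=\beta(v-w)$. Here
\begin{equation}\label{eqvw}
v_i=\lambda_ig_i,\qquad w_i=\mu_i\,g_i\,x^{P_i}y^{\beta_i},
\end{equation}
where $\lambda_i$ and $\mu_i$ are ratios of rate constants. If the original rate constants are all $1$, then $\lambda=\one$.

\subsection{Counting equilibria}

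\begin{proof}[Proof of Theorem~\ref{thmnec}]
Put $M_N=2^{n+mN}$. We show that $\cR_N$, $\cR'_N$ and $M_N$ have the required properties for all large $N$.

\emph{Step 1: the equilibria of $\cR_N$.} Set all rate constants to $1$, so that $v=g$. Give each switch the value $1$ or $3$, and put $u_j=d=1/N$. Then $1\leq g_i\leq3$, and all the forms \eqref{eqforms} are positive. Setting $t_L=L$ gives $M_N$ positive equilibria.

At each of them the Jacobian matrix of \eqref{eqhost} is block triangular. The variables $s_{ih}$, $d$ and $t_L$ contribute negative $1\times1$ blocks. Each pair $(x_j,u_j)$ contributes
\[
\begin{pmatrix}-2&-1\\2&0\end{pmatrix}.
\]
So all eigenvalues have negative real parts. In particular, the Jacobian matrix is nonsingular, so the stoichiometric subspace is the whole space. The $M_N$ equilibria are therefore linearly stable and lie on one class.

\emph{Step 2: an upper bound for $\cR'_N$.} Take any rate constants, and rescale time so that $\varphi_0=1$. At a positive equilibrium, each switch satisfies the conditions of Lemma~\ref{lemswitch}, with coefficients depending only on the rate constants. So there are at most $M_N$ possibilities for $(x,s)$. Moreover, $\delta=1/N$, $E_j=\psi_j-\delta$ and $0<\psi_j<2\delta$. Hence
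\begin{equation}\label{eqtest}
\tfrac12<g_i<4,\qquad |E|_\infty<1/N .
\end{equation}
By \eqref{eqvw} and the equation $\dot y=0$,
\begin{equation}\label{eqw}
w=\mathcal W\bigl(\lambda\circ g,\ \exp(\sigma(x))\circ g\bigr),\qquad\sigma(x):=\log\mu+P^\tr\log x .
\end{equation}

Thus $(x,s)$ determines $w$, and hence $d$, $u$ and $t$. On a given class it also determines $y$. Indeed, two candidates $y,y'$ satisfy $y-y'\in\im\beta$ and $\beta^\tr(\log y-\log y')=0$. So $(y-y')\cdot(\log y-\log y')=0$, which forces $y=y'$.

A class therefore contains at most $M_N$ equilibria. If it contains $M_N$, then each switch takes two values, and every combination of these values occurs and satisfies \eqref{eqtest}.

\emph{Step 3: a grid of tests.} Fix an obstructing block $I$, chosen to satisfy \eqref{eqnonres} in case (b). Suppose, for a contradiction, that for infinitely many $N$ some permitted rate constants give $M_N$ equilibria on a class of $\cR'_N$. We work along this sequence, marking dependence on $N$ by a superscript where needed.

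Let $G_i^N\subseteq(\frac12,4)$ be the set of values of $g_i$ at these equilibria. Move $s_{i1},\ldots,s_{iN}$ from their lower to their upper values, one at a time. By Lemma~\ref{lemswitch}, each move multiplies $g_i$ by a factor between $(6/5)^{1/N}$ and $5^{1/N}$. So $\max G_i^N>\frac65\min G_i^N$, and consecutive points of $G^N_i$ are less than $4(5^{1/N}-1)$ apart.

Pass to a subsequence on which $\min G_i^N\to\gamma_i$ for each $i$, and put $G^N=\prod_{i\in I}G_i^N$. Then the distance to $G^N$ tends to $0$ at every point of the open box $\prod_{i\in I}(\gamma_i,\frac65\gamma_i)$.

Both $K$ and $K^\perp$ are direct sums over the blocks, so \eqref{eqw} holds separately on each block. Thus $E$ is a sum of one term for each block, and the only term depending on $g_I$ is
\begin{equation}\label{eqEI}
E^{(I)}=P_I\bigl((\lambda_I-\one)\circ g_I\bigr)+Q_I(w_I-g_I).
\end{equation}
Fix $x$, and the $g_i$ with $i\notin I$, at any of their possible values. By \eqref{eqtest}, the values of $E^{(I)}$ for $g_I\in G^N$ form a set of diameter at most $2/N$ in the maximum norm.

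\emph{Step 4: $\lambda^N_I\to\one$.} In case (a) we have $\lambda^N=\one$. In case (b), we use $w_I-\lambda_I\circ g_I\in K_I$ to obtain
\[
E^{(I)}\equiv(P_I+Q_I)\bigl((\lambda_I-\one)\circ g_I\bigr)\pmod{QK_I}.
\]
For $i\in I$, change $g_i$ alone from $\min G_i^N$ to $\max G_i^N$. This change exceeds $1/10$, so in the maximum norm
\[
|\lambda_i^N-1|\,\dist(P_i+Q_i,\,QK_I)\leq20/N .
\]
By \eqref{eqnonres}, $\lambda_i^N\to1$.

\emph{Step 5: the contradiction.} For each $N$, let $x^{(N)}$ be any of the possible values of $x$. By \eqref{eqEI}, Step~4 and the boundedness of the grids, the diameter of $\{Q_I(w_I-g_I):g_I\in G^N\}$ tends to $0$. The matrix $\beta_I$ has a single block, and $QK_I\neq\{0\}$. Lemma~\ref{lemrigid} therefore gives
\begin{equation}\label{eqfinal}
\dist\bigl(\log\mu_I^N+P_I^\tr\log x^{(N)},\ K_I^\perp\bigr)\to0,
\end{equation}
where the orthogonal complement is taken in $\R^I$.

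Since $PK_I\neq\{0\}$, there is an index $j$ with $P_I^\tr e_j\notin K_I^\perp$. Apply \eqref{eqfinal} to two sequences which differ only in the value of the switch $x_j$, and subtract. By Lemma~\ref{lemswitch}, the two values of $\log x_j$ differ by more than $\log(6/5)$. It follows that $\dist(P_I^\tr e_j,K_I^\perp)=0$, a contradiction.
\end{proof}

\end{document}
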